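\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{claim}[equation]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\emb}{emb}

\title{Sharp Thresholds for Bootstrap Percolation in Denser Random Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the bootstrap process on a hypergraph, a hyperedge with exactly one healthy vertex infects that vertex. Morrison and Noel located the sharp threshold for this process when the hyperedges of a nearly $d$-regular $r$-uniform hypergraph are retained with probability $q=\Theta(d^{-1/(r-1)})$, and left larger $q$ open. We extend their theorem to a range of $q$ which grows as the codegrees and neighbourhood intersections shrink. We show that codegree conditions alone fail as soon as $q\gg d^{-1/(r-1)}$, but that they suffice far beyond this point for transitive hypergraphs. For the $F$-bootstrap process, where $F$ is strictly balanced and satisfies two further conditions, we reach $q=1$. This gives the sharp threshold for $K_{t,t}$ with $t\geq4$ and for every complete $k$-uniform hypergraph with $k\geq3$, extending theorems of Bartha, Kolesnik, Kronenberg and Peled and of Lubetzky and Peled.
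\end{abstract}

\maketitle

\section{Introduction}

Suppose that some vertices of a hypergraph $\cH$ are \emph{infected} and the rest are \emph{healthy}. In the \emph{$\cH$-bootstrap process} of Balogh, Bollob\'as, Morris and Riordan~\cite{BBMR}, a hyperedge with exactly one healthy vertex infects that vertex, and this rule is applied until nothing changes. The initial set \emph{percolates} if no healthy vertex remains. Let $V(\cH)_p$ contain each vertex independently with probability $p$, and let $\cH_q$ retain each hyperedge independently with probability $q$. We study the \emph{critical probability} of $\cH_q$, where
\[p_c(\cH):=\inf\{p:\PP(V(\cH)_p\text{ percolates})\geq1/2\}.\]

Throughout, $\cH$ is $r$-uniform for a fixed $r\geq3$ and has $N$ vertices. We write $\Delta_\ell$ for the largest number of hyperedges containing a set of $\ell$ vertices, and $N_\cH(u)$ for the family of sets $e\setminus\{u\}$ with $u\in e\in E(\cH)$. We call $\cH$ \emph{transitive} if its automorphism group is transitive on vertices and on hyperedges.

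Suppose that all degrees are close to $d$. If distinct vertices were infected independently, then the final density $x$ of the infection would satisfy $x=p+qdx^{r-1}$. This equation has a positive root exactly when $p$ is at most
\[p^*:=\frac{r-2}{(r-1)^{(r-1)/(r-2)}}\,(qd)^{-1/(r-2)}.\]
We say that $p^*$ is a \emph{sharp threshold} for $\cH_q$ if, for every fixed $\eps\in(0,1)$, the probability that $V(\cH)_p$ percolates in $\cH_q$ tends to $0$ for $p=(1-\eps)p^*$ and to $1$ for $p=(1+\eps)p^*$, as $d\to\infty$. By Markov's Inequality, this implies that $p_c(\cH_q)=(1+o(1))p^*$ with high probability.

Confirming a conjecture of Morris, Morrison and Noel~\cite{MN} proved that $p^*$ is a sharp threshold when $q=\Theta(d^{-1/(r-1)})$, under conditions recalled below. They indicated how to reduce smaller $q$ to this case, and left $q\gg d^{-1/(r-1)}$ open. The following special case of our main result has no such restriction.

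\begin{thm}\label{thm:simple}
Let $\cH$ be transitive and $d$-regular, and let $qd\geq\log^2N$. If $\Delta_\ell\leq d\,(p^*/\log^4N)^{\ell-1}$ for $2\leq\ell\leq r-1$, then $p_c(\cH_q)=(1+o(1))p^*$ with high probability.
\end{thm}

For hypergraphs without symmetry we use the conditions of~\cite{MN}, omitting their bound on $N$.

\begin{defn}
For $\rho\in(0,1]$, we call $\cH$ \emph{$(d,\rho)$-well behaved} if all degrees lie in $[(1-\rho)d,d]$,
\[\Delta_\ell\leq\rho\, d^{1-\frac{\ell-1}{r-1}}\quad(2\leq\ell\leq r-1)\qquad\text{and}\qquad|N_\cH(u)\cap N_\cH(w)|\leq\rho d\quad(u\neq w).\]
\end{defn}

The main theorem of~\cite{MN} assumes that $q=\alpha d^{-1/(r-1)}$ and $N\leq d^\beta$ for fixed $\alpha,\beta>0$, and that $\cH$ is $(d,\log^{-K}d)$-well behaved for an unspecified large constant $K$. Here is our main result.

\begin{thm}\label{thm:main}
Suppose that all degrees of $\cH$ lie in $[(1-o(1))d,d]$ and that $qd\geq\log^2N$. Then $p^*$ is a sharp threshold for $\cH_q$, provided that one of the following holds for some $\tau=o(p^*/\log^3N)$:
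\begin{enumerate}[(i)]
\item\label{c:sparse} $\Delta_\ell\leq d\tau^{\ell-1}$ for $2\leq\ell\leq r$;
\item\label{c:well} $\cH$ is $(d,\rho)$-well behaved and $\tau=\rho^{1/(4r^3)}d^{-1/(r-1)}$;
\item\label{c:trans} $\cH$ is transitive and $\Delta_\ell\leq d\tau^{\ell-1}$ for $2\leq\ell\leq r-1$.
\end{enumerate}
\end{thm}

Since $\Delta_r=1$, case~\ref{c:sparse} concerns values of $q$ that are smaller than $d^{-1/(r-1)}$ by at least a polylogarithmic factor. Case~\ref{c:well} covers
\[\frac{\log^2N}{d}\leq q\ll d^{-1/(r-1)}\cdot\rho^{-(r-2)/(4r^3)}\cdot\log^{-3(r-2)}N.\]
It therefore contains the theorem of Morrison and Noel, with any $K>12r^3$, and goes polynomially beyond $d^{-1/(r-1)}$ when $\rho\leq d^{-\Omega(1)}$ and $N\leq d^{O(1)}$. When the codegrees are bounded, case~\ref{c:trans} allows any $q=o(\log^{-3(r-2)}N)$.

One might hope that the codegree condition in~\ref{c:trans} is always enough. This is false.

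\begin{prop}\label{prop:counter}
Suppose that $rd^{-1/(r-1)}\leq\rho\leq1$ and $(\rho d)^{-1/(r-1)}\ll q\leq\log^{-3r}d$. Then there is a $(d,\rho)$-well behaved hypergraph $\cH$, with degrees in $[d-r,d]$, $\Delta_2\leq r-1$ and $N\leq d^{O(1)}$, such that $p_c(\cH_q)=o(p^*)$ with high probability.
\end{prop}

These hypergraphs satisfy every hypothesis of case~\ref{c:trans} except transitivity, with $\tau=(r/d)^{1/(r-2)}$. Taking $\rho=1$ shows that $d^{-1/(r-1)}$ is, up to logarithmic factors, the exact point at which codegree conditions stop being sufficient. For general $\rho$, the proposition shows that the range in case~\ref{c:well} is best possible apart from logarithmic factors and the exponent of $\rho$.

\begin{rem}
We have not determined the best exponent of $\rho$, nor the best power of $\log N$. The subcritical half of Theorem~\ref{thm:main} needs only $\tau=o(p^*/\log N)$, and we do not know whether this also suffices for the supercritical half. The theorem is false with $\tau=O(p^*/\log N)$; see Subsection~\ref{sub:examples}.
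\end{rem}

\subsection{Connections to Other Bootstrap Processes}

Fix a $k$-uniform hypergraph $F$, where $k\geq2$, with $h$ vertices, $r\geq 3$ hyperedges and no isolated vertices. Let $\cH_{n,F}$ have the $k$-subsets of $[n]$ as its vertices and the copies of $F$ as its hyperedges. It is transitive and $d$-regular with $d=\Theta(n^{h-k})$. The associated process is the \emph{$F$-bootstrap process} of Bollob\'as~\cite{Bol}. Its critical probability was first studied by Balogh, Bollob\'as and Morris~\cite{BBM}, and the random version for $F=K_3$ and $q=\Theta(n^{-1/2})$ is essentially the triadic process of Kor\'andi, Peled and Sudakov~\cite{KPS}.

\begin{cor}\label{cor:anyF}
Let $\cH=\cH_{n,F}$, and let $\kappa$ be the maximum of $(|E(F')|-1)/(|V(F')|-k)$ over all $F'\subseteq F$ with $2\leq|E(F')|\leq r-1$. If $qd\geq\log^2N$ and $p^*\gg n^{-1/\kappa}\log^3n$, then $p^*$ is a sharp threshold for $\cH_q$.
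\end{cor}

Morrison and Noel obtained this for $q=\Theta(d^{-1/(r-1)})$ when $F$ is strictly $k$-balanced, that is, $\kappa<(r-1)/(h-k)$, and has minimum degree at least two. They suggested that vertices of degree one might lower the threshold. The corollary shows that they do not.

Corollary~\ref{cor:anyF} does not reach $q=1$, where the formula can fail. For example, the threshold for $K_4$ is $(1+o(1))(3n\log n)^{-1/2}=o(p^*)$; see~\cite{Kol}. We close this gap for the following class. The \emph{shadow} of a hypergraph is the graph joining two vertices when they lie in a common hyperedge.

\begin{defn}\label{def:adm}
Let $\lambda:=(r-2)/(h-k)$. We call $F$ \emph{admissible} if
\begin{enumerate}[(a)]
\item\label{a:bal} $|E(F')|-1<\lambda(|V(F')|-k)$ for every $F'\subseteq F$ with $k<|V(F')|<h$,
\item\label{a:con} for each $e\in E(F)$, the shadow of $F-e$ stays connected after deleting at most $k$ vertices, and
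\item\label{a:uni} for each $e\in E(F)$, no $k$-subset of $V(F)$ other than $e$ completes $F-e$ to a copy of $F$.
\end{enumerate}
\end{defn}

For graphs, \ref{a:bal} is the usual notion of being \emph{strictly balanced} in this area, and \ref{a:con} follows from $4$-connectivity. Condition~\ref{a:uni} holds whenever $F$ is regular.

\begin{thm}\label{thm:F}
Let $F$ be admissible and $\cH=\cH_{n,F}$. Then $p^*$ is a sharp threshold for $\cH_q$ whenever $d^{-1}\log^2N\leq q\leq1$. In particular, the critical probability of the $F$-bootstrap process is
\[(1+o(1))\left(\frac{(r-2)^{r-2}}{(r-1)^{r-1}\,d}\right)^{1/(r-2)}.\]
\end{thm}

The graphs $K_t$ with $t\geq5$ and $K_{t,t}$ with $t\geq4$ are admissible, as are the complete hypergraphs $K_t^{(k)}$ with $t>k\geq3$. For $q=1$, the case of $K_t$ is a theorem of Bartha, Kolesnik, Kronenberg and Peled~\cite{BKKP}, and that of $K_{k+1}^{(k)}$ is due to Lubetzky and Peled~\cite{LP}, who obtained a narrower window. To our knowledge, the remaining cases with $q=1$ are new. For general strictly balanced graphs, the critical probability was known to be $O(n^{-1/\lambda})$, by Bartha and Kolesnik~\cite{BK}, and $\Omega(n^{-1/\lambda}/\log n)$, by Kolesnik, Makai, Nenadov, P\'erez-Gim\'enez, Pra{\l}at and Zhukovskii~\cite{KMNPPZ}.

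\subsection{The Witness Method}

The proof in~\cite{MN} follows the process in time with the differential equations method. We instead count the structures that witness an infection. This approach comes from~\cite{BBM}, as does the use of the argument of Aizenman and Lebowitz~\cite{AL} to restrict to witnesses of logarithmic size. Tree-like witnesses were used to find sharp thresholds in~\cite{LP,BKKP}. Our additions are bounds on the number of embeddings of a witness in a general hypergraph, and a short recursion for the overlaps between two trees.

For Theorem~\ref{thm:F} we use the \emph{excess} of a witness, whose behaviour under merging was established in~\cite{BBM,BK}, and the division into three kinds of steps from~\cite{BKKP}. The plan of bounding the number of cycles by a polynomial in the excess is taken from~\cite{LP}, where it is carried out for $K_{k+1}^{(k)}$ by algebraic shifting. Our proof of such a bound is related in spirit to the decomposition of witnesses in~\cite{BKKP}, but it uses only Definition~\ref{def:adm}.

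\subsection{Structure of the Paper}

Section~\ref{sec:outline} reduces Theorem~\ref{thm:main} to three statements. After two tools in Section~\ref{sec:tools}, these are proved in Sections~\ref{sec:emb}, \ref{sec:sub} and~\ref{sec:super}. Section~\ref{sec:counter} proves Proposition~\ref{prop:counter}, and Section~\ref{sec:F} treats the $F$-bootstrap process.

\section{Outline of the Proof}\label{sec:outline}

Fix $\eps\in(0,1)$. Implicit constants may depend on $r$, $\eps$ and $F$, and $d$ is always sufficiently large. Note that $d\leq N^{r-1}$, and that $qd\geq\log^2N$ implies $p^*\to0$. We will use the identity
\begin{equation}\label{eq:crit}
qd\,(p^*)^{r-2}=\frac{(r-2)^{r-2}}{(r-1)^{r-1}}=\max_{z>0}\frac{z-1}{z^{r-1}},
\end{equation}
where the maximum is attained at $z=(r-1)/(r-2)$.

\subsection{Derivations}

\begin{defn}
A \emph{derivation} is a connected subhypergraph $T$ of $\cH$, possibly a single vertex, in which each hyperedge has a distinguished vertex, its \emph{head}. We require that the hyperedges can be ordered so that the head of each lies in no earlier one. The other $r-1$ vertices of a hyperedge form its \emph{body}, and the vertices of $T$ that are not heads are its \emph{seeds}. We call $T$ a \emph{derivation for $v$} if every vertex of $T$ can be reached from $v$ by repeatedly moving from the head of a hyperedge to a vertex of its body.
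\end{defn}

In a derivation for $v$, the vertex $v$ lies in no body. Let $m=m(T)$ and $s=s(T)$ be the numbers of hyperedges and seeds, and define
\[\nu=\nu(T):=(r-1)m+1-|V(T)|=(r-2)m+1-s.\]
Thus $\nu$ counts independent cycles. We say that $T$ is \emph{present} if its seeds lie in $V(\cH)_p$ and its hyperedges lie in $\cH_q$. This has probability $p^sq^m$, and it implies that all vertices of $T$ become infected.

\subsection{The Subcritical Case}

An \emph{embedding} of $T$ is an injection $V(T)\to V(\cH)$ that takes hyperedges to hyperedges. Put $d_0:=(r-1)!\,d$.

\begin{defn}
We call $\cH$ \emph{$\sigma$-sparse} if, for every vertex $v$, every derivation $T$ for $v$ has at most $d_0^{m(T)}\sigma^{\nu(T)}$ embeddings that fix $v$.
\end{defn}

\begin{lem}\label{lem:sparse}
In each case of Theorem~\ref{thm:main}, $\cH$ is $2r\tau$-sparse.
\end{lem}

Each cycle saves a seed, worth a factor of $1/p$, and can be placed in $O(\log N)$ ways in a derivation of logarithmic size. This explains the hypothesis of the next result.

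\begin{prop}\label{prop:sub}
Suppose that $qd\to\infty$ and that $\cH$ is $\sigma$-sparse with $\sigma=o(p^*/\log N)$. If $p=(1-\eps)p^*$, then each vertex is infected with probability at most $2p+1/N$.
\end{prop}

\subsection{The Supercritical Case}

Above the threshold, codegree conditions are enough.

\begin{prop}\label{prop:super}
Suppose that all degrees lie in $[(1-o(1))d,d]$, that $qd\geq\log^2N$, and that $\Delta_\ell\leq d\tau^{\ell-1}$ for $2\leq\ell\leq r-1$, where $\tau=o(p^*/\log^3N)$. If $p=(1+\eps)p^*$, then $V(\cH)_p$ percolates in $\cH_q$ with high probability.
\end{prop}

This codegree condition holds in all three cases of Theorem~\ref{thm:main}; in case~\ref{c:well} this is because $\rho\leq\rho^{(\ell-1)/(4r^3)}$. So the three statements above imply Theorem~\ref{thm:main}, and hence Theorem~\ref{thm:simple}.

\section{Probabilistic Tools}\label{sec:tools}

\begin{thm}[Janson's Inequality; see {\cite[Theorem~2.14]{JLR}}]\label{thm:janson}
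Let $R$ be a random subset of a finite set, whose elements are included independently, not necessarily with equal probabilities. Given subsets $S_1,\dots,S_n$, let $A_i$ be the event $S_i\subseteq R$. Put $\mu:=\sum_i\PP(A_i)$ and $\overline\Delta:=\sum\PP(A_i\cap A_j)$, where the sum is over all ordered pairs $(i,j)$ with $S_i\cap S_j\neq\emptyset$, including $i=j$. Then the probability that no $A_i$ occurs is at most $\exp(-\mu^2/(2\overline\Delta))$.
\end{thm}

Our second tool concerns a procedure which starts with one item in a queue. At each stage it removes an item and chooses one of finitely many options, which may depend on the past. An option $\omega$ has a weight $w(\omega)\geq0$ and adds $n(\omega)$ items to the queue. The weight of a run is the product of the weights of its options.

\begin{lem}\label{lem:queue}
Let $x>0$. If $\sum_\omega w(\omega)x^{n(\omega)}\leq x$ at every stage, then the runs that end with an empty queue have total weight at most $x$.
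\end{lem}

\begin{proof}
Stop every run after $t$ stages, or earlier if its queue is empty, and multiply its weight by $x^j$, where $j$ is the length of its queue. The sum of these products is $x$ for $t=0$ and does not increase with $t$.
\end{proof}

\section{Counting Embeddings}\label{sec:emb}

We now prove Lemma~\ref{lem:sparse}. If $\ell\geq1$ vertices of a hyperedge of $T$ have been embedded, then the others can be embedded in at most $(r-1)!\,\Delta_\ell$ ways.

In case~\ref{c:sparse}, start from $v$ and embed the hyperedges in an order in which each one meets the part already embedded. An overlap of $\ell$ vertices leaves at most $d_0\tau^{\ell-1}$ choices, and the numbers $\ell-1$ add up to $\nu$. So $\cH$ is $\tau$-sparse. In the other two cases we must avoid overlaps of size $r$.

\subsection{Transitive Hypergraphs}

Put $\sigma:=2r\tau$. Let $A$ be a sequence of $a\leq r-1$ distinct vertices of a hyperedge. Its orbit under the automorphism group has size at least $N\sigma^{1-a}$. For $a=1$ this is vertex-transitivity. For $a\geq2$, every hyperedge contains an image of $A$, so the orbit has size at least $|E(\cH)|/\Delta_a\geq N\tau^{1-a}/(2r)$.

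Let $\emb(T)$ be the number of all embeddings of $T$. Sequences in the same orbit extend to equally many embeddings. Hence at most $\emb(T)\sigma^{a-1}/N$ embeddings of $T$ send $a$ specified vertices to $A$. By the case $a=1$, it suffices to show that every derivation satisfies
\[\emb(T)\leq Nd_0^{m(T)}\sigma^{\nu(T)}.\]
We use induction on $m$, the case $m=0$ being clear. Delete the last hyperedge $e$ and its head, which lies in no other hyperedge. The components $T_1,\dots,T_j$ that remain are derivations. If $T_i$ contains $a_i$ vertices of $e$, then $\sum a_i=r-1$ and
\begin{equation}\label{eq:nu}
\nu(T)=\sum_i\nu(T_i)+\sum_i(a_i-1).
\end{equation}
Embedding first $T_1$, then $e$, and then the other components gives
\[\emb(T)\leq\emb(T_1)\cdot d_0\tau^{a_1-1}\cdot\prod_{i\geq2}\frac{\emb(T_i)\sigma^{a_i-1}}{N},\]
and the induction is complete.

\subsection{Well Behaved Hypergraphs}

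Let $T$ be a derivation for $v$. An \emph{ordering} starts with the set $K=\{v\}$ of \emph{known} vertices. A hyperedge of $T$ is \emph{available} if it meets $K$ but is not contained in $K$. Each step chooses an available hyperedge $e$ and adds its vertices to $K$, until $K=V(T)$. The step is \emph{cheap} if $|e\cap K|\geq2$, or if another hyperedge $e'$ of $T$ has $e'\setminus K=e\setminus K$. Let $g$ be the largest number of cheap steps in an ordering.

\begin{lem}\label{lem:cheap}
We have $\nu(T)\leq4r^3g$.
\end{lem}

\begin{proof}
First take an ordering that always chooses an available hyperedge with as few unknown vertices as possible. Call the hyperedges that it never chooses \emph{skipped}. Let $B$ be the set of vertices added in a cheap step or in the step just before a cheap step. Then $|B|\leq2(r-1)g$.

We claim that a skipped hyperedge $f$ has at least $r-1$ vertices in $B$. Consider the first step after which $f$ has at least two known vertices. If $f$ is not yet contained in $K$, then all subsequent steps are cheap until it is, and the claim follows. Otherwise this one step adds at least $r-1$ vertices of $f$. These are then all the vertices that it adds, so the step is cheap, and the claim follows again.

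Distinct hyperedges have distinct heads, so at most $|B|$ skipped hyperedges have their head in $B$. Let $U$ be the set of heads of the other skipped hyperedges. The hyperedge $f_u$ with head $u\in U$ has its body in $B$. Also $v\notin U$, since the hyperedge with head $v$ is chosen first.

Now take a second ordering, which chooses some $f_u$ with $u\in U$ whenever one is available. Call a step \emph{special} if it or the next step adds a vertex of $B$. There are at most $2|B|$ special steps. Consider a step which is not special and adds some $u\in U$.

Suppose that no $f_w$ with $w\in U$ was available before this step. Then each $f_w$ was contained in $K$ or disjoint from it, and $f_u$ was disjoint from it. The step adds no vertex of $B$, so afterwards $f_u$ is available, and every available $f_w$ has its entire body unknown. The next step therefore adds vertices of $B$, a contradiction. So the step chooses some $f_w$. As it adds no vertex of $B$, it adds only $w=u$, and it is cheap.

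It follows that $|U|\leq g+2(r-1)|B|$. In the first ordering, a step contributes $|e\cap K|-1\leq r-2$ to $\nu$, and nothing unless it is cheap, while a skipped hyperedge contributes $r-1$. Hence
\[\nu\leq(r-2)g+(r-1)(|B|+|U|)\leq(r-2)g+(r-1)(4r^2-6r+3)g\leq4r^3g.\qedhere\]
\end{proof}

Put $\tau_0:=d^{-1/(r-1)}$ and embed $T$ along an ordering with $g$ cheap steps. A step with overlap $\ell$ has at most $d_0\tau_0^{\ell-1}$ choices, and a cheap step has at most $\rho$ times this many. For $\ell\geq2$ this is the codegree condition. For $\ell=1$, the new vertices must form a member of $N_\cH(u)\cap N_\cH(w)$ for two given distinct vertices $u$ and $w$. For each hyperedge that is never chosen, we may insert the factor $d_0\tau_0^{r-1}\geq1$. The number of embeddings is thus at most $d_0^m\tau_0^\nu\rho^g\leq d_0^m\tau^\nu$, by Lemma~\ref{lem:cheap}. This completes the proof of Lemma~\ref{lem:sparse}.

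\section{The Subcritical Case}\label{sec:sub}

Put $p:=(1-\eps)p^*$, $x:=\frac{r-1}{r-2}p\leq2p$ and $m_0:=\lceil2\log N/\log(1+\eps)\rceil$. By~\eqref{eq:crit}, we have $qdx^{r-1}\leq(1-\eps)(x-p)$, and so
\begin{equation}\label{eq:room}
p+(1+\eps+o(1))\,qdx^{r-1}\leq x.
\end{equation}
Let $\mathcal D_v$ be the set of derivations for $v$ with at most $rm_0$ hyperedges.

\begin{lem}\label{lem:AL}
Suppose that $2p\leq 1$ and that, for every vertex $v$,
\begin{equation}\label{eq:sum}
\sum_{T\in\mathcal D_v}(1+\eps)^{m(T)}p^{s(T)}q^{m(T)}\leq2p.
\end{equation}
Then each vertex is infected with probability at most $2p+1/N$.
\end{lem}

\begin{proof}
Infect one vertex at a time and record the hyperedge responsible. Tracing these records back from an infected vertex $u$ gives a present derivation $T_u$ for $u$. If $u$ is not initially infected, then $m(T_u)\leq1+\sum_wm(T_w)$, where $w$ ranges over the body of its hyperedge. So the first $u$ with $m(T_u)\geq m_0$ has $T_u\in\mathcal D_u$. By~\eqref{eq:sum}, such a vertex exists with probability at most $2pN(1+\eps)^{-m_0}\leq1/N$. If there is none, then $v$ is infected only if some member of $\mathcal D_v$ is present, which has probability at most $2p$.
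\end{proof}

To \emph{explore} a derivation $T$ for $v$, start with $v$ in a queue and repeatedly remove the first vertex. If it is a head, then reveal its hyperedge and append the vertices of the body that have not been seen before. The number of times that a body vertex has been seen before is $\nu(T)$.

\begin{proof}[Proof of Proposition~\ref{prop:sub}]
The bodies of $T\in\mathcal D_v$ can be ordered in $(r-1)!^m$ ways. Given such an order, explore $T$ and number its vertices as they are seen; there are at most $M:=r^2m_0+1$ of them. For each vertex removed, write down either ``seed'' or a list of $r-1$ symbols, each being ``new'' or the number of a vertex already seen. Call the result a \emph{pattern}.

Ordered derivations for $v$ with the same pattern are isomorphic via the numbering. So at most $d_0^m\sigma^\nu$ of them share a pattern, and the sum in~\eqref{eq:sum} is at most
\[\sum_{\text{patterns}}\big((1+\eps)qd\big)^mp^s\sigma^\nu.\]
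Give ``seed'' the weight $p$, and give a list with $j$ old vertices the weight $(1+\eps)qd\sigma^j$. Since $M\sigma=o(x)$, \eqref{eq:room} gives $p+(1+\eps)qd(x+M\sigma)^{r-1}\leq x$. By Lemma~\ref{lem:queue}, the sum is at most $x$. Now apply Lemma~\ref{lem:AL}.
\end{proof}

\section{The Supercritical Case}\label{sec:super}

Here we prove Proposition~\ref{prop:super}. Let $d'$ be the minimum degree, and put $p:=(1+\eps)p^*$, $D:=qd'$ and $L:=100\log N$. For each vertex $u$, fix a set $E_u$ of exactly $d'$ hyperedges containing $u$. It suffices to show that a given vertex $v$ stays healthy with probability at most $N^{-2}$.

\subsection{A Family of Trees}

Let $\psi(x):=p+Dx^{r-1}$. Since $Dp^{r-2}\geq(1+\eps/2)qd(p^*)^{r-2}$, \eqref{eq:crit} shows that $\psi(x)-x=\Omega(p)$ uniformly for $x\geq p$. So $O(1)$ iterations of $\psi$, starting from $p$, make $D^{1/(r-2)}x$ at least $2$. Each further iteration raises this quantity at least to the power $r-1$. Let $t$ be least such that the iterate $\psi^t(p)$ is at least $L$. As $L=O(\sqrt D)$, we get
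\[M:=2(r-1)^t=O(\log D)=O(\log N).\]
Since $\psi^t(0)=\psi^{t-1}(p)<L$, there is $x_0\in(0,p]$ with $\psi^t(x_0)=L$. Put $x_i:=\psi^i(x_0)$. This sequence increases, and
\begin{equation}\label{eq:theta}
x_{t-1}\leq\theta:=(L/D)^{1/(r-1)}=o(1/M).
\end{equation}

The only \emph{$0$-tree at $u$} is the \emph{leaf} $u$, with weight $x_0$. An \emph{$(i+1)$-tree at $u$} is either the leaf $u$, with weight $p$, or a hyperedge $e\in E_u$ together with an $i$-tree at each vertex of $e\setminus\{u\}$. In the second case, its weight is $q$ times the product of the weights of these subtrees. The weights $\wt(T)$ of the $i$-trees at $u$ add up to $x_i$, and a $t$-tree has at most $M$ nodes. A tree is \emph{injective} if its nodes are distinct vertices.

\begin{lem}\label{lem:collide}
Let $W$ be a set of at most $M$ vertices. The $t$-trees at $v$ that are not injective, or that have a node other than the root in $W$, have total weight $o(1)$.
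\end{lem}

\begin{proof}
Order the children of each node by a fixed order on $V(\cH)$. The weight of a tree depends only on the underlying plane tree. Given the plane tree, choose the hyperedges from the top down, each uniformly from $d'$ options. The hyperedge chosen at $u$ contains another vertex which lies in $W$ or has already been used with probability at most $2M\Delta_2/d'=O(M\tau)$. So the total weight in question is $O(M^2\tau L)=o(1)$.
\end{proof}

An injective $t$-tree $T$ at $v$ is a derivation for $v$, whose seeds are its leaves. Give $T$ an independent coin with success probability $(x_0/p)^j$, where $j$ is its number of leaves at depth $t$. Let $A_T$ be the event that $T$ is present and its coin succeeds. Then $\PP(A_T)=\wt(T)$. We apply Theorem~\ref{thm:janson} to these events, for which $\mu=L-o(1)$ by Lemma~\ref{lem:collide}.

\subsection{Overlaps}

Fix an injective $t$-tree $T$ at $v$. Define $\wt_T$ like $\wt$, except that each hyperedge of $T$, and each leaf that is a leaf of $T$, contributes a factor of $1$. Then $\PP(A_{T'}\mid A_T)\leq\wt_T(T')$. Let $Z_i(u)$ be the sum of $\wt_T$ over the injective $i$-trees at $u$.

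\begin{lem}\label{lem:overlap}
We have $Z_t(v)\leq L+7$.
\end{lem}

\begin{proof}
Define $y_0:=x_0$ and $y_{i+1}:=\psi(y_i+\beta p)$, where $\beta:=14M\tau/p$. As $\psi'=O(1)$ on $[0,2p]$, we have $y_1/x_1=1+O(\beta)$. For $i\geq1$ we have $y_i\geq x_i\geq p$, and so $y_{i+1}/x_{i+1}\leq((1+\beta)y_i/x_i)^{r-1}$. Hence $\log(y_i/x_i)=O(M\beta)=o(1/L)$ for all $i\leq t$. By~\eqref{eq:theta},
\begin{equation}\label{eq:y}
y_t=L+o(1)\qquad\text{and}\qquad y_i\leq2\theta\leq1/(2M)\quad\text{for }i<t.
\end{equation}

Call a tree \emph{fresh} if it is a single leaf which is not a leaf of $T$, or if its top hyperedge is not in $T$. Let $\phi_i(u)$ be the contribution of fresh trees to $Z_i(u)$. We prove by induction on $i\leq t$ that there is a non-negative function $b_i$ on $V(\cH)$ with
\begin{equation}\label{eq:ind}
\|b_i\|_1\leq\frac1{2M},\qquad\phi_i\leq y_i+b_i\qquad\text{and}\qquad Z_i\leq\phi_i+6\cdot\mathbf 1_{V(T)}.
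\end{equation}
Together with~\eqref{eq:y}, this implies the lemma. For $i=0$, take $b_0:=0$. Suppose that~\eqref{eq:ind} holds up to some $i<t$. Then $\phi_j\leq1/M$ for all $j\leq i$.

We first bound the contribution of the trees at $u$ which are not fresh; these exist only for $u\in V(T)$. A vertex of $T$ lies in at most two hyperedges of $T$, and in at most one if it is a leaf. So there are at most two ways for such a tree to start. At a vertex reached through a hyperedge of $T$, injectivity forbids using that hyperedge again, and there is at most one way to continue other than with a fresh subtree. The top part of the tree, which has $\wt_T=1$, is therefore determined by its start and the set $S\subseteq V(T)$ of vertices at which the first fresh subtrees begin. These trees thus contribute at most $2\sum_SM^{-|S|}\leq2(1+1/M)^M\leq6$ to $Z_{i+1}(u)$.

For the fresh trees, put $g_i:=b_i+6\cdot\mathbf 1_{V(T)}$, so that $\|g_i\|_1\leq7M$. Then
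\[\phi_{i+1}(u)\leq p+q\sum_{e\in E_u\setminus E(T)}\ \prod_{w\in e\setminus\{u\}}\big(y_i+g_i(w)\big)=p+\sum_{j=0}^{r-1}R_j(u),\]
where $R_j(u)$ collects the terms of the expansion with exactly $j$ factors $g_i(w)$. We have $R_0(u)\leq Dy_i^{r-1}$ and, for $1\leq j\leq r-2$,
\begin{equation}\label{eq:Rj}
R_j(u)\leq q\Delta_{j+1}(7M)^jy_i^{r-1-j}\leq D(\beta p)^jy_i^{r-1-j}.
\end{equation}
So $p+\sum_{j\leq r-2}R_j(u)\leq y_{i+1}$. Take $b_{i+1}:=R_{r-1}$, for which $\|b_{i+1}\|_1\leq q\Delta_{r-1}(7M)^{r-1}$. Since $3(r-2)\geq r$,
\[q\Delta_{r-1}\leq qd\tau^{r-2}=O\big((\tau/p)^{r-2}\big)=o(\log^{-r}N).\]
Hence $\|b_{i+1}\|_1\leq1/(2M)$, as required.
\end{proof}

By Lemma~\ref{lem:collide} with $W=V(T)$, the injective $t$-trees at $v$ that share no hyperedge, leaf or coin with $T$ have total weight at least $L-p-o(1)$. For these trees $\wt_T=\wt$. By Lemma~\ref{lem:overlap}, the remaining trees contribute at most $8$ to $Z_t(v)$. Thus $\overline\Delta\leq8\mu$, and $v$ stays healthy with probability at most $e^{-\mu/16}\leq N^{-2}$. This proves Proposition~\ref{prop:super}.

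\section{A Hypergraph with a Smaller Threshold}\label{sec:counter}

\begin{proof}[Proof of Proposition~\ref{prop:counter}]
Put $a:=\lfloor d/4\rfloor$ and $b:=\lfloor\rho d/4\rfloor$. The \emph{gadget} $\mathcal G$ consists of a vertex $\gamma_0$ and disjoint $(r-1)$-sets $U_i$ and $S_{ij}$, for $i\in[a]$ and $j\in[b]$. Its hyperedges are the sets $U_i\cup\{\gamma_0\}$ and the sets $S_{ij}\cup\{u\}$ with $u\in U_i$. List its vertices as $\gamma_0,\gamma_1,\dots$. Our hypergraph has vertex set $\mathbb Z_n\times V(\mathcal G)$, with a copy of $\mathcal G$ on each set $\{z\}\times V(\mathcal G)$. The sets $\mathbb Z_n\times\{\gamma\}$ are its \emph{layers}.

The other hyperedges come from a list of \emph{templates}. A template is an $r$-tuple $(\delta_1,\dots,\delta_r)$ of vertices of $\mathcal G$. It is assigned its own numbers $s_1,\dots,s_r$ from a Sidon set in $\mathbb Z_n$, that is, a set in which distinct ordered pairs of distinct elements have distinct differences. It contributes the hyperedges
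\[\{(z+s_1,\delta_1),\dots,(z+s_r,\delta_r)\},\qquad z\in\mathbb Z_n.\]
For each pair of consecutive vertices, take $\lfloor d/(4r)\rfloor$ templates $(\gamma_{i+1},\gamma_i,\dots,\gamma_i)$. All degrees are now at most $d/2+1$. Then add templates $(\gamma,\dots,\gamma)$ until all degrees lie in $[d-r,d]$. A large enough Sidon set can be chosen greedily with $n=d^{\Theta(1)}$.

By the Sidon property, a pair of vertices in a hyperedge coming from a template lies in no other hyperedge. It follows that $\Delta_2\leq r-1$. Moreover, two vertices have intersecting neighbourhoods only if they lie in the same copy of some $U_i$, and then the intersection has size $b$. So $\cH$ is $(d,\rho)$-well behaved.

Let $p=\eps p^*$. With probability $\pi:=(pq)^{r-1}$, the set $S_{ij}$ is initially infected and its $r-1$ gadget hyperedges are retained, in which case $U_i$ is infected. Note that $b\pi=O(p)\leq1$. Using $1-(1-y)^j\geq\frac12\min\{1,jy\}$ twice, each copy of $\gamma_0$ is infected within its gadget with probability at least $\frac12\min\{1,aqb\pi/2\}$. This is much larger than $p^*$, because
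\[aqb\pi=\Theta\big(\rho dq^{r-1}\cdot qdp^{r-2}\cdot p\big)=\Theta\big(\rho dq^{r-1}p^*\big)\gg p^*.\]
These events are independent of each other and of the hyperedges coming from templates.

The layer of $\gamma_0$ induces a regular hypergraph of degree $d'\geq d/3$ with $\Delta_2=1$. As $q\leq\log^{-3r}d$, Proposition~\ref{prop:super} applies to it with $\tau=(d')^{-1/(r-2)}$. So this layer is completely infected with high probability. Every other vertex lies in $\lfloor d/(4r)\rfloor$ hyperedges whose remaining vertices are in the preceding layer. The probability that some vertex retains none of them is at most $Ne^{-\Omega(qd)}=o(1)$. Hence $V(\cH)_{\eps p^*}$ percolates with high probability, for every fixed $\eps$.
\end{proof}

\section{Strictly Balanced Hypergraphs}\label{sec:F}

Let $\cH=\cH_{n,F}$. We call the elements of $[n]$ \emph{points} and the vertices of $\cH$ \emph{faces}.

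\subsection{Codegrees and Examples}\label{sub:examples}

A set of faces covering $u$ points lies in $O(n^{h-u})=O(dn^{k-u})$ copies of $F$. Hence $\Delta_\ell\leq d\tau^{\ell-1}$ for $2\leq\ell\leq r-1$, with $\tau=O(n^{-1/\kappa})$. Corollary~\ref{cor:anyF} now follows from Theorem~\ref{thm:main}\ref{c:trans}.

For $F=K_3$ and $q=1/\log n$, we may take $\tau=1/d=O(p^*/\log N)$. However, $2p^*\sim(\log n)/(2n)$. At this density, with high probability some point lies in no initially infected face, and percolation fails.

Next we check the examples of admissible hypergraphs. They are regular, so~\ref{a:uni} holds, and~\ref{a:con} is easily verified. A subgraph of $K_{t,t}$ on $j\leq2t-1$ vertices has at most $j^2/4$ edges, so~\ref{a:bal} follows from $(2t+1)/4<(t^2-2)/(2t-2)$, which holds for $t\geq4$. For $K_t^{(k)}$, condition~\ref{a:bal} is vacuous if $t=k+1$. Otherwise, by convexity, it needs checking only on $t-1$ vertices, where it reads
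\[(t-k-t/k)\binom{t-1}{k-1}>t-k-2.\]
For $k=2$, this holds when $t\geq5$. For $k\geq3$, the first factor is at least $(t-k)/6$ and the second is at least $6$.

From now on, $F$ is admissible. A vertex of degree at most two would lie in at most one hyperedge of some $F-e$, contradicting~\ref{a:con}. So $F$ has minimum degree at least three. Therefore $r\geq4$, any $r-2$ faces of a copy of $F$ cover all its points, and $\Delta_{r-2}=O(1)$. By~\ref{a:uni}, $\Delta_{r-1}=1$. By~\ref{a:bal}, there is a constant $c>0$ such that
\begin{equation}\label{eq:gap}
\lambda(u-k)-(a-1)\geq c\quad\text{whenever $a\in[2,r-2]$ faces of a copy of $F$ cover $u$ points.}
\end{equation}
For $a=1$ and $a=r-1$, the left side is zero.

\subsection{The Excess of a Derivation}

Let $P(T)$ be the set of points of a derivation $T$. Its \emph{deficiency} and \emph{excess} are
\[\df(T):=(h-k)m(T)+k-|P(T)|\qquad\text{and}\qquad\chi(T):=\lambda\df(T)-\nu(T).\]
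The key to Theorem~\ref{thm:F} is the following bound.

\begin{lem}\label{lem:excess}
Every derivation $T$ satisfies $\chi(T)\geq0$ and $\df(T)=O(\chi(T)^k)$.
\end{lem}

Build $T$ from its seeds by adding its hyperedges in order, and call them \emph{steps}. The components present at any time are \emph{clusters}. A step $e$ merges its head and the clusters $C_1,\dots,C_j$ meeting its body into one cluster $C$. Suppose that $C_i$ contains $a_i$ faces of $e$, and that these cover a set $U_i$ of $u_i$ points. Put
\[\omega:=h+\sum_i\big(|P(C_i)|-u_i\big)-|P(C)|\geq0.\]
This measures the overlap between the sets $P(e)$ and $P(C_i)\setminus U_i$, whose union is $P(C)$. Using~\eqref{eq:nu}, we obtain
\begin{align}
\df(C)-\sum_i\df(C_i)&=\omega+\sum_i(u_i-k),\label{eq:def}\\
\chi(C)-\sum_i\chi(C_i)&=\lambda\omega+\sum_i\big(\lambda(u_i-k)-(a_i-1)\big).\label{eq:chi}
\end{align}
Call $e$ a \emph{tree step} if $j=r-1$ and $\omega=0$, \emph{internal} if $j=1$, and \emph{costly} otherwise. In a tree step, $P(C_i)\cap P(e)$ is a single face of $e$, and any point lying in two of the clusters lies in $P(e)$. In an internal step, $\omega=0$. By~\eqref{eq:gap}, the quantity in~\eqref{eq:chi} is zero for tree steps and internal steps, and is $\Omega(1+\omega)$ for costly steps.

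Write $\chi:=\chi(T)$. We have shown that $\chi\geq0$, and that $\chi$ is either zero or bounded away from zero. By~\eqref{eq:def}, tree steps contribute nothing to $\df(T)$, costly steps contribute $O(\chi)$ in total, and each internal step contributes $h-k$. It remains to show that there are $O(\chi^k)$ internal steps.

\subsection{Counting Internal Steps}

For each cluster $C$ we construct a tree $\Gamma_C$, whose nodes are the faces and the non-internal steps of $C$. A non-internal step is joined to its head and to one face of its body in each $C_i$. In particular, a tree step is joined to all of its $r$ faces. The head of an internal step is joined to a non-internal step of $C_1$, chosen to be costly if possible. Put $\Gamma:=\Gamma_T$. Every edge of $\Gamma$ joins a face to a step.

The \emph{bag} of a node is its set of points. The \emph{parts} of a point $z$ in $C$ are the components of the subforest of $\Gamma_C$ induced by the nodes whose bag contains $z$.

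\begin{claim}\label{cl:block}
Let $G$ be a set of $r-1$ faces of a copy of $F$, all lying in $C$. Suppose that, for each point $z$ of $G$, the faces of $G$ containing $z$ lie in a single part $Q_z$. Then some step belongs to every $Q_z$ and is adjacent to every face of $G$.
\end{claim}

\begin{proof}
Suppose that $Q_z$ and $Q_{z'}$ are disjoint, and take an edge of $\Gamma_C$ separating them. Let $Y$ be the set of points $y$ of $G$ for which $Q_y$ contains this edge. One end of the edge is a face, so $|Y|\leq k$. For $y\notin Y$, the part $Q_y$ lies on one side of the edge, and points in a common face of $G$ have intersecting parts. So $Y$ separates $z$ from $z'$ in the shadow of $G$, contradicting~\ref{a:con}.

Pairwise intersecting subtrees of a tree have a common node. Here its bag has $h>k$ points, so it is a step. The path from this step to a face $f\in G$ lies in $Q_z$ for all $z\in f$. Every face on the path therefore equals $f$, and the path is a single edge.
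\end{proof}

If $C$ is built from tree steps only, then by induction every point has just one part. Claim~\ref{cl:block} and $\Delta_{r-1}=1$ give the following.

\begin{claim}\label{cl:closed}
If all steps of $C$ are tree steps, then every hyperedge of $\cH$ with at least $r-1$ faces in $C$ is a step of $C$.
\end{claim}

In particular, no internal step takes place in such a cluster. By induction, the head of every internal step is joined to a costly step. If $\chi=0$, then there are no internal steps, so assume that $\chi>0$.

We now mark $O(\chi)$ nodes of $\Gamma$. For each costly step $e$, mark $e$ and its faces. Also, whenever a point $z\in P(C_i)$ lies in $P(e)$ or in another of the merged clusters, mark one face of $C_i$ containing $z$. This uses at most $1+r+rh+2\omega$ marks for $e$, and so $O(\chi)$ in total. Next, mark the nodes of degree at least three in the smallest subtree containing all the marks. This at most doubles their number. From now on, whenever a step is marked, we also mark its faces.

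The \emph{anchors} are the marked nodes and the heads of internal steps. The \emph{pieces} are the components of $\Gamma$ after deleting the anchors. If a piece is adjacent to two anchors, then the path joining them is a \emph{chain}. Marking the branching nodes ensured that each piece is adjacent to at most two anchors, and that there are $O(\chi)$ chains. Both facts persist when a neighbour of an anchor becomes an anchor, since this can only shorten or remove a chain. All neighbours of a marked step are anchors. So a piece consists of faces and tree steps, and the anchors adjacent to it are faces.

Call a chain \emph{short} if it can be cut into at most $h+1$ consecutive subpaths, each having a point that lies in all of its bags but not in all bags of the chain. While a short chain exists, mark the nodes at which it is cut. Pieces still have at most two adjacent anchors. The chain is replaced by at most $h+1$ chains, each with strictly more points common to all of its bags. The ends of a chain are faces, so there are never more than $k$ such points. The procedure therefore stops after at most $k+1$ generations. At that point there are $O(\chi)$ marked nodes and no short chains. We fix this final set of anchors.

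Call a point \emph{free} in $C$ if it has only one part in $C$, and this part contains no anchor.

\begin{claim}\label{cl:free}
Every cluster $C$ has the following properties.
\begin{enumerate}[(1)]
\item\label{f:one} If $z\in P(C)$ is not free in $C$, then each of its parts contains an anchor.
\item\label{f:two} If an internal step has its body in $C$, then none of its points is free in $C$.
\end{enumerate}
\end{claim}

\begin{proof}
We first deduce~\ref{f:two} from~\ref{f:one}. Let $G$ be the body of the step, and suppose that it has a free point. Let $K$ be a component of the subgraph induced by the free points in the shadow of $G$, and let $Y$ be the set of neighbours of $K$ outside $K$. The parts of the points of $K$ have a connected union and contain no anchor. So they lie in one piece $\Pi$, as do all faces of $G$ meeting $K$.

Let $f$ be such a face and let $y\in f\cap Y$. Since $y$ is not free, its part $Q(y,f)$ containing $f$ contains an anchor, and hence contains an anchor adjacent to $\Pi$. We claim that a single anchor $f_0$ adjacent to $\Pi$ lies in all of the parts $Q(y,f)$. If not, then $\Pi$ has a chain, and two of these parts contain opposite ends of the chain, neither containing both. Together with the parts of the points of $K$, they form a subtree containing the whole chain. So at most $h+1$ parts cover the edges of the chain, and none contains all of it. The chain is then short, a contradiction.

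Thus $Y\subseteq f_0$, and so $|Y|\leq k$. By~\ref{a:con}, every point of $G$ lies in $K\cup Y$. Hence every face of $G$ meets $K$ or equals $f_0$, and the hypothesis of Claim~\ref{cl:block} holds. The step given by that claim lies in $\Pi$, so it is a tree step of $C$ containing $G$. As $\Delta_{r-1}=1$, it equals our internal step, which is absurd. This proves~\ref{f:two}.

Property~\ref{f:one} is clear for a single seed. Suppose that it holds for $C_1,\dots,C_j$, and that $e$ merges them into $C$. If $z\notin P(e)$ and $z$ lies in only one $C_i$, then its parts do not change. Otherwise, there are three cases.

If $e$ is a tree step, then $z\in P(e)$. The new nodes containing $z$ fuse with one part from each $C_i$ containing $z$. If $z$ is free in all of these clusters, then it has only one part in $C$. If not, then the fused part contains an anchor, and so do all other parts.

If $e$ is costly, then $z$ lies in a marked face of each $C_i$ containing it, so it is free in none of them. The new nodes are marked. Finally, if $e$ is internal, then $z$ is not free in $C_1$ by~\ref{f:two}, and the new node is an anchor. In each case~\ref{f:one} holds for $C$.
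\end{proof}

By Claim~\ref{cl:free}, each point of an internal step lies in the bag of a marked node or in the head of an earlier internal step. By induction, it lies in the bag of a marked node. So the heads of the internal steps are distinct $k$-subsets of a set of $O(\chi)$ points. There are $O(\chi^k)$ of them, which completes the proof of Lemma~\ref{lem:excess}.

\subsection{Proof of Theorem~\ref{thm:F}}

Since $q\leq1$, we have $p^*=\Omega(n^{-1/\lambda})$.

For the subcritical case, take $p$, $x$ and $\mathcal D_v$ as in Section~\ref{sec:sub}. We verify~\eqref{eq:sum}. Explore $T\in\mathcal D_v$, appending new faces to the queue in a fixed order. Suppose that the hyperedge revealed at a face $f$ contains $j$ points outside $f$ and $j'$ faces other than $f$ that have been seen before. Over the whole exploration, the numbers $j$ add up to $\df(T)$ and the numbers $j'$ add up to $\nu(T)$. Give this option the weight
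\[(1+\eps)\,q\,(n/\log^2n)^j\,p^{j'},\]
and give a seed the weight $p$. If $j=0$, then $j'=0$, and there are at most $d$ such options. Only $O(\log n)$ points have been seen, so there are $O(d(\log n/n)^j)$ options with a given $j\geq1$. As $p\leq x$, the options with $j\geq1$ contribute $o(qdx^{r-1})$ to the sum in Lemma~\ref{lem:queue}. By that lemma and~\eqref{eq:room},
\[\sum_{T\in\mathcal D_v}(1+\eps)^{m(T)}p^{s(T)}q^{m(T)}\cdot(n/\log^2n)^{\df(T)}p^{\nu(T)}\leq x.\]
It suffices to show that the extra factor is at least $1$. Since $\nu=\lambda\df-\chi\leq\lambda\df$ and $p=\Omega(n^{-1/\lambda})$, its logarithm is at least
\[\frac{\chi(T)}{\lambda}\log n-O\big(\df(T)\log\log n\big).\]
We have $\df(T)=O(m(T))=O(\log n)$ and, by Lemma~\ref{lem:excess}, $\df(T)=O(\chi(T)^k)$. Together these give $\df(T)=O(\chi(T)\log^{1-1/k}n)$, so the logarithm is non-negative. Lemma~\ref{lem:AL} now shows that percolation fails with high probability.

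For the supercritical case, note that $\kappa=\lambda$. So Corollary~\ref{cor:anyF} applies when $q\leq n^{-1/2}$, and we may assume that $q>n^{-1/2}$. By~\eqref{eq:gap}, we have $\Delta_\ell\leq d\tau^{\ell-1}$ for $2\leq\ell\leq r-2$, with $\tau=n^{-1/\lambda-\Omega(1)}=o(p^*/\log^3N)$. This range includes $\ell=2$, since $r\geq4$. We follow Section~\ref{sec:super}, where now $\theta\leq n^{-\Omega(1)}$ and $t=O(\log\log n)$, with two changes.

First, we apply Janson's Inequality only to the trees $T$ in which every hyperedge, chosen from the top down, introduces $h-k$ new points. Such trees are injective. As in Lemma~\ref{lem:collide}, the other trees have total weight $O(M^2L/n)=o(1)$. The trees that we keep have deficiency zero, so by~\eqref{eq:def} all their steps are tree steps, and Claim~\ref{cl:closed} applies to them. The quantities $Z_i$ are still sums over all injective trees.

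Second, in Lemma~\ref{lem:overlap} we use~\eqref{eq:Rj} only for $j\leq r-3$, and put $b_{i+1}:=R_{r-2}+R_{r-1}$. We have
\[\|R_{r-2}\|_1\leq2\Delta_{r-2}\,y_i(7M)^{r-2}=O(\theta M^{r-2}).\]
By Claim~\ref{cl:closed}, any $r-1$ faces of a hyperedge outside $T$ include a face $w\notin V(T)$, and for this face $g_i(w)=b_i(w)$. Hence $\|R_{r-1}\|_1\leq(7M)^{r-2}\|b_i\|_1$. So $\|b_{i+1}\|_1\leq O(M^{r-2})(\theta+\|b_i\|_1)$, and for all $i\leq t$,
\[\|b_i\|_1\leq\theta\,e^{O((\log\log n)^2)}\leq1/(2M).\]
The rest of Section~\ref{sec:super} is unchanged, and Theorem~\ref{thm:F} follows.\qed

\end{document}
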